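\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\kf}{k_{\rm F}}
\newcommand{\EF}{E_{\rm F}}
\newcommand{\po}{\pi_{\rm open}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\title{Spatial structure of the Fermi polaron to all orders in the interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an impurity of finite mass $M$ coupled by a broad or narrow Feshbach resonance to a three-dimensional Fermi sea of particles of mass $m$. With no restriction on the number of particle-hole pairs, we derive the large-distance law of the impurity-to-fermion pair correlation function $G(\xx)$, at every order of the diagrammatic expansion. Its leading term is $G(\xx)-1\sim 3(m/m^*)\Delta N\ln(\kf x)/(\kf x)^4$, where $m^*$ is the polaron effective mass and $-\Delta N$ is the derivative of the polaron energy with respect to the Fermi energy. The non-oscillating $1/x^4$ term is also obtained in closed form, and the Friedel oscillations have no phase shift. The density perturbation integrates to $\Delta N$. The pure $1/x^4$ law, the vanishing integral and the multiscale structure previously found with a single particle-hole pair are traced to a spurious gap of that approximation.
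\end{abstract}

\section{Introduction}

An impurity in a Fermi sea surrounds itself with particle-hole pairs and forms a Fermi polaron \cite{Chevy,Lobo}. Its energy, effective mass and residue are accurately known from variational, Monte Carlo and perturbative calculations \cite{CG,PS,Bishop,TC2}, see the review \cite{MZB}. Less is known about its shape, that is about the impurity-to-fermion pair correlation function $G(\xx)$. For a fixed impurity this is a one-body problem \cite{Friedel,Maslov}. For a mobile one, $G$ is accessible to quantum Monte Carlo methods \cite{Pessoa}, but the only large-distance analysis in three dimensions that we know of is due to Trefzger and Castin \cite{TC}. Keeping at most one particle-hole pair, they found
\begin{equation}
\int d^3x\,[G(\xx)-1]=0,\qquad
G(\xx)-1\sim-\frac{A_4+B_4\cos 2\kf x}{(\kf x)^4},\qquad A_4>0 .
\label{eq:TC}
\end{equation}
They also obtained a $\ln x/x^4$ law to first order in the interaction. In their treatment it holds only in the innermost of three spatial ranges.

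Here we remove the truncation. We show that, to all orders, the logarithmic law is the true asymptotic law, and that the whole non-oscillating tail is fixed by a few properties of the polaron. The results, Eqs.~(\ref{eq:sum}) and (\ref{eq:main}), replace both relations in (\ref{eq:TC}). They are established order by order, as is usual for Fermi-liquid identities. We do not prove that the expansion converges.

\section{Model}

We take the zero-range two-channel model of \cite{TC}. With $\hbar=1$,
\begin{multline}
\hat H=\sum_\kk\Big[\frac{k^2}{2m}\hat u^\dagger_\kk\hat u_\kk+\frac{k^2}{2M}\hat d^\dagger_\kk\hat d_\kk
+\Big(E_{\rm mol}+\frac{k^2}{2(m+M)}\Big)\hat b^\dagger_\kk\hat b_\kk\Big]\\
+\frac{\Lambda}{\sqrt V}\sum_{\kk,\kk'}\big(\hat b^\dagger_{\kk+\kk'}\hat u_\kk\hat d_{\kk'}+{\rm h.c.}\big),
\end{multline}
where $\hat u$, $\hat d$ and $\hat b$ annihilate a fermion, the impurity and a closed-channel molecule. The scattering length $a$ and the Feshbach length $R_*$ are defined by
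\begin{equation}
\frac{E_{\rm mol}}{\Lambda^2}=-\frac1g+\int\!\frac{d^3k}{(2\pi)^3}\frac{2\mu}{k^2},\qquad
g=\frac{2\pi a}{\mu},\qquad R_*=\frac{\pi}{\Lambda^2\mu^2},
\end{equation}
with $\mu$ the reduced mass. A broad resonance has $R_*=0$.

We study the polaron at rest, at zero temperature and in infinite volume. Its energy, counted from that of the Fermi sea, is $E$, and the impurity is in the open channel with probability $\po$. We set
\begin{equation}
\Delta N=-\partial E/\partial\EF ,
\end{equation}
where derivatives with respect to the Fermi energy $\EF$ are taken at fixed $a$ and $R_*$. This is the thermodynamic definition of the number of fermions in the dressing cloud \cite{MPS,MB}.

In the derivations we set $m=\kf=1$. Then $\EF=1/2$, the density of states at the Fermi level is $\cN=1/2\pi^2$, and the fermion density is $\rho=\cN/3$.

\section{Diagrammatic expansion}

We use imaginary-time diagrams, as in \cite{PS}, but in position space. The impurity world line is built from heat kernels $p^M_t(\rr)=(M/2\pi t)^{3/2}e^{-Mr^2/2t}$ and from molecule lines. Any portion of it of duration $\ell$ carries a factor $e^{E\ell}$, which measures energies from $E$. The fermion lines attached to it are
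\begin{equation}
\cF(\rr,\tau)=\int\!\frac{d^3k}{(2\pi)^3}\,e^{i\kk\cdot\rr-\xi_k\tau}\,[\theta(\tau)-\theta(1-k)],
\qquad \xi_k=\frac{k^2-1}{2}.
\label{eq:F}
\end{equation}

A forward fermion line joining the two ends of a single open-channel segment is called a rung. Its weight $p_t^M\cF$ has a non-integrable part $p^M_tp^m_te^{\EF t}\theta(t_0-t)$, with $t_0\le1$ fixed. We subtract this part from each rung and sum it with the molecule lines. This defines a \emph{vertex} of duration $t$ and weight $U(dt)\,e^{\EF t}p_t^{m+M}(\rr)$, where the Laplace transform of $U$ is given by
\begin{equation}
\frac1{\tilde U(z)}=-\frac1g+\frac{z}{\Lambda^2}
+\Big(\frac{\mu}{2\pi}\Big)^{3/2}\Big[\frac{2}{\sqrt{t_0}}+\int_0^{t_0}\!dt\,\frac{1-e^{-zt}}{t^{3/2}}\Big].
\label{eq:U}
\end{equation}
Our results hold at each order of either of two expansions:
\begin{itemize}
\item[(i)] in powers of $\kf a<0$ at fixed $s=(\mu/m)\kf\sqrt{-aR_*}$, with $0<s^2<\mu/m$, which is the weakly attractive limit of \cite{TC};
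\item[(ii)] in the number of vertices, for any $a$, any $R_*\ge0$ and small enough $t_0$.
\end{itemize}
All quantities, including $E$ and $m^*$, are understood as formal series.

Constants $C$ may depend on the order. The symbol $\lesssim$ denotes an inequality up to a factor $C_\eta L^\eta$, where $L$ is the largest scale involved and $\eta>0$ is arbitrarily small. We write $\ell\sim L$ for $L\le1+\ell<2L$. The world line is made of Gaussians, and at a given order the absolute weight of a diagram grows at most polynomially with its duration. Up to weights smaller than any power of $1/L$, the displacement in a time $t$ is therefore $\lesssim(1+t)^{1/2}$. We use this throughout.

\section{Quasiparticle residue and effective mass}

Let $\Sigma$ be the sum of the self-energy diagrams, seen as a real measure on their duration $\ell$ and their total displacement $\RR$. Let $\Gamma=\delta\Sigma/\delta\cF$ be the same sum with one fermion line cut. The cut line runs from $(\rr_1,\tau_1)$ to $(\rr_2,\tau_2)$, and we set $\ww=\rr_2-\rr_1$. We show in the appendix that
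\begin{equation}
\int_{\ell\sim L}d|\Sigma|\lesssim L^{-2},\qquad
\int_{\ell\sim L}\frac{d|\Gamma|}{1+w}\lesssim L^{-1}.
\label{eq:tails}
\end{equation}
These bounds quantify the known removal of the orthogonality catastrophe by recoil \cite{RK}. They ensure the convergence of the usual expressions for the energy, residue and effective mass:
\begin{equation}
E=-\int d\Sigma,\qquad \frac1Z=1+\int\ell\,d\Sigma,\qquad
\frac{1}{Zm^*}=\frac1M+\frac13\int R^2d\Sigma .
\label{eq:EZm}
\end{equation}
We also show that the full impurity propagator is a space-time convolution,
\begin{equation}
\cD=Z\,h*\nu,\qquad \int d\nu=1,\qquad \int_{\ell\sim L}d|\nu|\lesssim L^{-1}.
\label{eq:D}
\end{equation}
Here $h_t(\rr)$ is the normalized Gaussian that spreads with mass $M$ for $0<t<1$, and with mass $m^*$ afterwards.

Two moments of $\Gamma$ are fixed by identities of the Landau type \cite{BBP}:
\begin{align}
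Z\cN\int d\Gamma\,j_0(w)&=-\Delta N,\label{eq:id0}\\
Z\cN\int d\Gamma\,(\RR\cdot\hat\ww)\,j_1(w)&=3\,(1-M/m^*),\label{eq:id1}
\end{align}
where $j_0$ and $j_1$ are spherical Bessel functions. In both derivations we differentiate at fixed $\ell$. The integrals over $\ell$ then converge uniformly by (\ref{eq:tails}).

For (\ref{eq:id0}), note that the factors $e^{\EF\tau}$ cancel around each fermion loop. Hence $\partial_{\EF}$ acts only on $e^{E\ell}$ and on the occupation numbers, where it turns a line into $-\cN j_0(w)$. With a prime for $\partial_{\EF}$, this gives $E'=\cN\int d\Gamma j_0-E'\int\ell\,d\Sigma$, which is (\ref{eq:id0}).

For (\ref{eq:id1}), give the Fermi sea a velocity $\vv$. By Galilean invariance the self-energy at momentum $\PP$ is
\[
\Sigma_\vv(\PP,\ell)=e^{-\ell(\PP\cdot\vv-Mv^2/2)}\,\Sigma(\PP-M\vv,\ell).
\]
Apply $\nabla_\vv\cdot\nabla_\PP$ at $\vv=\PP=\mathbf 0$ and integrate over $\ell$. On the left, $\nabla_\vv\cF=-i\cN j_1(w)\hat\ww$ and $\nabla_\PP\to-i\RR$ give $-\cN\int d\Gamma\,(\RR\cdot\hat\ww)j_1$. The right side gives $\int d\Sigma\,(MR^2-3\ell)=-3(1-M/m^*)/Z$.

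\section{Pair correlation function}

As in \cite{TC}, in terms of the field operators,
\begin{equation}
G(\xx)=\frac{\langle\hat\psi_u^\dagger(\xx)\hat\psi_d^\dagger(\mathbf0)\hat\psi_d(\mathbf0)\hat\psi_u(\xx)\rangle}
{\rho\,\langle\hat\psi_d^\dagger(\mathbf0)\hat\psi_d(\mathbf0)\rangle}.
\end{equation}
The impurity density places a \emph{marker} on an open-channel segment, which we take as the origin of space and time. The fermion density is inserted in a fermion line. Thus
\begin{equation}
\rho\,[G(\xx)-1]=\frac1{\po}\int dW\,K(\xx),\qquad
K(\xx)=\cF(\xx-\rr_1,-\tau_1)\,\cF(\rr_2-\xx,\tau_2),
\label{eq:GW}
\end{equation}
where $W$ sums the diagrams with a marker and a cut line:
\begin{equation}
W=Z\,\big[\,\Gamma^\bullet+\Upsilon*\cD*\Gamma+\Gamma*\cD*\Upsilon\,\big].
\label{eq:W}
\end{equation}
In the \emph{irreducible} term $\Gamma^\bullet$, the marker lies inside the block $\Gamma$. In the two \emph{reducible} terms it lies before or after that block, and $\Upsilon$ is the bare marker plus the marked self-energy diagrams. The prefactor is $Z^2$, from the two outer lines, divided by the norm $Z$. Likewise $\po=Z\int d\Upsilon$.

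By (\ref{eq:D}), a reducible term contains a Gaussian $h_t$ between the marker and $\Gamma$. For such a term we set $t_*=t$, and call $\ell$ the sum of all other durations. In $\Gamma^\bullet$ the marker lies on a dressed line $\cD*\Upsilon*\cD$, between two Gaussians. There $t_*$ is the shorter of their two durations, and $\ell$ is the duration of the block. In all cases $|\tau_1|,|\tau_2|\ge t_*$, and the appendix gives, for $T\ge1$,
\begin{equation}
\int_{\ell\sim L,\;t_*\le T}\frac{d|W|}{1+w}\lesssim\frac TL .
\label{eq:Wbound}
\end{equation}

\section{Properties of the pair correlation function}

Our first result is the sum rule
\begin{equation}
\rho\int d^3x\,[G(\xx)-1]=\Delta N .
\label{eq:sum}
\end{equation}
The second is the large-distance law. In the original units, with $\gamma$ Euler's constant,
\begin{multline}
(\kf x)^4\,[G(\xx)-1]=3\frac{m}{m^*}\Delta N\Big[\ln\frac{2m^*\kf x}{m}+\gamma-\frac32\Big]
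-\frac92\Big(1-\frac{M}{m^*}\Big)\\
-3\frac{\partial\ln\po}{\partial\ln\EF}-B\cos2\kf x+O\big[(\kf x)^{-\delta}\big].
\label{eq:main}
\end{multline}
This holds at every order, for any finite $M$ and any $\delta<1/10$ (we have not optimized $\delta$). The constant $B$ is given by (\ref{eq:B}) below. On a broad resonance the closed channel is empty, and the term in $\po$ drops out.

Equation (\ref{eq:sum}) shows that the thermodynamic number $\Delta N$ can be read from snapshots of the gas. It is the finite-mass counterpart of the Friedel sum rule \cite{Friedel}. When $\Delta N>0$, the leading term in (\ref{eq:main}) is an excess of fermions, whereas (\ref{eq:TC}) predicts a mean depletion. The first moment of $G-1$, cut at a radius $x_{\max}$, diverges as $\ln^2x_{\max}$. There is no $\sin2\kf x$ term, in contrast with a fixed scatterer.

We now derive the four terms of (\ref{eq:main}), and then the sum rule. All remainders are bounded in the appendix.

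\paragraph{Splitting the kernel.}
At Matsubara frequency $\omega>0$, the fermion line is $e^{ir\sqrt{1+2i\omega}}/2\pi r$. Hence
\begin{equation}
\cF=\frac{\cN}{r}\re\big[e^{ir}A(r,\tau)\big],\qquad
A=\int_0^\infty\!d\omega\,e^{-i\omega\tau+ir(\sqrt{1+2i\omega}-1)}\simeq\frac1{r+i\tau}.
\label{eq:A}
\end{equation}
Set $d_j=|\xx-\rr_j|$, $A_1=A(d_1,-\tau_1)$ and $A_2=A(d_2,\tau_2)$. Then $K$ is the sum of a smooth and an oscillating part,
\begin{equation}
K_{\rm sm}=\frac{\cN^2}{2d_1d_2}\re\big[e^{i(d_2-d_1)}\bar A_1A_2\big],\qquad
K_{\rm osc}=\frac{\cN^2}{2d_1d_2}\re\big[e^{i(d_1+d_2)}A_1A_2\big].
\end{equation}
By isotropy, $K_{\rm sm}$ may be replaced by its average $\Phi(x)$ over the direction of $\xx$.

To compute $\Phi$, let $\cc=(\rr_1+\rr_2)/2$ and use spheroidal coordinates with foci $\rr_1$ and $\rr_2$:
\[
\xx=\cc+Y\nn_\parallel+\sqrt{Y^2-w^2/4}\;\nn_\perp .
\]
Here the unit vector $\nn$ is decomposed along and across $\ww$. One has $d_{1,2}=Y\pm\nn\cdot\ww/2$ and $d^3x=d_1d_2\,dY\,d^2n$. Integrating over a ball and differentiating with respect to its radius gives
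\begin{equation}
\Phi(x)=\frac{\cN^2}{2x^2}\re\int\!\frac{d^2n}{4\pi}\,e^{-i\nn\cdot\ww}\,\frac{\partial Y}{\partial x}\,\bar A_1A_2,
\qquad Y=x-\nn\cdot\cc+O\Big(\frac{c^2+w^2}{x}\Big),
\label{eq:Phi}
\end{equation}
for $c,w\le x/10$.

In a reducible term, we take the Gaussian displacement out of $\rr_1$ and $\rr_2$ and treat it as a convolution in $\xx$. With $\Phi_0$ the value of $\Phi$ at $\cc=\mathbf0$, we write
\begin{equation}
h_t*\Phi=(h_t*\Phi-\Phi)+(\Phi-\Phi_0)+\Phi_0 .
\label{eq:split}
\end{equation}
The same splitting, without the first bracket, applies to the irreducible term.

\paragraph{Recoil term.}
The first bracket is dominated by short blocks, for which
\[
\Phi\simeq\tfrac12\cN^2j_0(w)\,\phi_t(x),\qquad \phi_t(x)=x^{-2}\re\,(x+it)^{-2}.
\]
By (\ref{eq:id0}), the two reducible terms contribute $-\cN\Delta N\int_0^\infty dt\,(p_t^{m^*}*\phi_t-\phi_t)$ to (\ref{eq:GW}). The Fourier transform of $\phi_t$ is $-(\cN q)^{-1}\int_0^q d\omega\,\omega e^{-\omega t}$. That of the contribution is therefore
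\begin{equation}
\frac{\Delta N}{q}\int_0^q\!d\omega\Big[\frac{\omega}{\omega+q^2/2m^*}-1\Big]
=-\Delta N\frac{q}{2m^*}\ln\Big(1+\frac{2m^*}{q}\Big).
\label{eq:recoil}
\end{equation}
This is singular only at $q=0$. The inverse transforms of $q$ and $q\ln q$ are $-1/\pi^2x^4$ and $(\ln x+\gamma-3/2)/\pi^2x^4$. Dividing by $\rho$, we obtain the first term of (\ref{eq:main}).

\paragraph{Backflow term.}
The second bracket is dominated by reducible terms with short blocks, and may be expanded to first order in $\cc$. With the upper sign for a block later than the marker,
\[
\int_0^\infty\!dt\,(\Phi-\Phi_0)\simeq\frac{\cN^2}{x^2}\re\int_0^\infty\!dt\,
\frac{-ij_1(w)\,\hat\ww\cdot\cc}{(x\pm it)^3}
=\mp\frac{\cN^2}{2x^4}\,j_1(w)\,\hat\ww\cdot\cc .
\]
The displacements in $\Upsilon$ and $\nu$ average to zero. So $\cc$ is measured from the entrance of a later block, and from the exit of an earlier one. The two values differ by $\RR$. The total is $-(\cN^2/2x^4)\,Z\int d\Gamma\,(\RR\cdot\hat\ww)j_1(w)$, and (\ref{eq:id1}) yields the second term of (\ref{eq:main}).

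\paragraph{Closed-channel term.}
The function $\Phi_0$ does not depend on the position of the marker, which therefore reduces to the projector $\hat\Pi$ on the open channel. Write $\hat\Pi=\po+\hat O$.

For the constant $\po$, the weight is invariant under a common shift of $\tau_1$ and $\tau_2$. By (\ref{eq:A}), $\bar A_1A_2$ contains only factors $e^{-i\omega\tau_1-i\omega'\tau_2}$ with $\omega,\omega'>0$. Its integral over the shift vanishes exactly. This is why there is no $1/x^3$ term.

For $\hat O$, whose mean is zero, the weight $W^O$ is integrable over time and obeys
\begin{equation}
\cN\int dW^O\,j_0(w)=-\partial\po/\partial\EF ,
\label{eq:id2}
\end{equation}
as shown in the appendix. Since $\Phi_0\simeq\cN^2j_0(w)/2x^4$ at fixed times, the third term of (\ref{eq:main}) follows.

\paragraph{Oscillating term.}
When $t_*$ is large, the Gaussian spread of the marker washes out $K_{\rm osc}$. Only finite times remain, for which $K_{\rm osc}\simeq(\cN^2/2x^4)\cos(2x-2\hat\xx\cdot\cc)$. The angular average of the cosine is $j_0(2c)\cos2x$, with no sine term. Hence
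\begin{equation}
B=-\frac{3\cN}{2\po}\int dW\,j_0(|\rr_1+\rr_2|),
\label{eq:B}
\end{equation}
where the Gaussian displacement of the marker is integrated first.

\paragraph{Sum rule.}
From (\ref{eq:F}),
\[
\int d^3x\,K=[\theta(\tau_2)-\theta(\tau_1)]\,\cF(\ww,\tau_2-\tau_1).
\]
In the irreducible term, which is absolutely integrable, this restores the cut line. Each diagram is then weighted by the number of particle lines minus the number of hole lines at the time of the marker. That difference is zero.

For a reducible term with $\tau_1,\tau_2>0$, the Fourier transform of $K$ is
\[
-\int_{|\kk+\qq|<1<k}\frac{d^3k}{(2\pi)^3}\,e^{i\kk\cdot\ww-i\qq\cdot\rr_1}\,e^{-\xi_k\tau_2-|\xi_{\kk+\qq}|\tau_1}.
\]
Multiply it by the Fourier transform of $h_t$ and integrate over $t$. The result is bounded, uniformly in $\qq$ and in the block, by a constant times the static Lindhard function. For $q\to0$ the relevant times are $t\sim1/q$, so the Gaussian factor tends to $1$. The integral then tends to $-\cN\int_{\nn\cdot\qq<0}e^{i\nn\cdot\ww}d^2n/4\pi$, whose angular average is $-\cN j_0(w)/2$.

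The blocks have finite total weight, so dominated convergence applies. The other time ordering gives the same amount. As $G-1$ is integrable by (\ref{eq:main}), its Fourier transform is continuous, and (\ref{eq:id0}) gives (\ref{eq:sum}).

\section{In the weakly attractive limit}

To first order in $\kf a$ at fixed $s$, $\Gamma$ is a single vertex, with $\ww=-\RR$. One finds
\[
\Delta N=-\frac{m}{\mu}\frac{\kf a/\pi}{1-s^2},\qquad
1-\frac{M}{m^*}=\frac{2m}{3M}\frac{s^2\Delta N}{1-s^2},\qquad
\frac{\partial\ln\po}{\partial\ln\EF}=-\frac m\mu\frac{s^2\Delta N}{1-s^2},
\]
and $B=3M\Delta N/2m$. The backflow and closed-channel terms add up to $3\Delta Ns^2/(1-s^2)$. Equation (\ref{eq:main}) then coincides, term by term, with the first-order law that was obtained in \cite{TC} by direct integration. This checks all four contributions.

On a broad resonance we can go one order further. Let $y=\kf a/\pi$. Up to order $g^2$, the cut line ends at the entrance and exit of $\Gamma$, so the reducible terms of (\ref{eq:B}) still give $3M\Delta N/2m$. The irreducible term has the marker between two collisions, and adds
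\[
\frac{3\cN g^2}{2}\int\!\frac{d^3k}{(2\pi)^3}
\frac{{\rm sgn}\,\xi_k}{\big[|\xi_k|+\frac{(\kk-\nn)^2}{2M}\big]\big[|\xi_k|+\frac{(\kk+\nn)^2}{2M}\big]},
\]
with $\nn$ any unit vector. We integrate over angles and change $k$ into $1/k$ for $k>1$. With $\alpha=(M-m)/(M+m)$, to second order,
\begin{equation}
B=\frac{3M}{2m}\Delta N+3\Big(1+\frac Mm\Big)y^2\int_0^1\!dk\,
\frac{(1-k^2)(\artanh k-\artanh\alpha k)}{k\,(1-\alpha k^2)} .
\end{equation}
For $M=m$ the integral is $\pi^2/8-1/2$. The known second-order results $E/\EF=4y/3+2y^2$ and $m/m^*=1-4y^2/3$ \cite{Bishop,TC2} then give, at large $x$,
\begin{multline}
(\kf x)^4[G(\xx)-1]\simeq-(6y+12y^2)\Big[\ln2\kf x+\gamma-\frac32\Big]-6y^2\\
+\Big[3y+\Big(9-\frac{3\pi^2}{4}\Big)y^2\Big]\cos2\kf x .
\end{multline}

\section{Fate of the multiscale structure}

With $\epsilon=|E|/\EF\ll1$, Ref.~\cite{TC} finds crossovers at $\kf x\sim\epsilon^{-1/2}$ and $\kf x\sim\epsilon^{-1}$. Between them, its expression for $G-1$ contains a second-order term proportional to $\epsilon^2\ln(\epsilon x)/x^2$. Equation (\ref{eq:main}) excludes such a term.

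The discrepancy has a simple origin. In the one-pair ansatz, an impurity that has emitted a pair loses its dressing, and with it the energy $E$. Creating a pair then costs at least $|E|$, whereas the true threshold is zero. To leading order in the interaction and at small $q$, the Fourier transform of $\rho(G-1)$ in the ansatz is thus
\[
\frac{\Delta N}{q}\int_0^q\frac{\omega\,d\omega}{\omega+q^2/2M+|E|}.
\]
The gap competes with the recoil energy at $q\sim\epsilon^{1/2}$, and with the pair energy at $q\sim\epsilon$. These are the two crossovers. For $q\ll\epsilon$ the expression reduces to $q\Delta N/\epsilon$. This gives the vanishing integral in (\ref{eq:TC}), and $A_4=6\Delta N/\epsilon$, which is the weak-coupling value found in \cite{TC}.

\section{Conclusion}

To all orders in the interaction, the cloud around a mobile impurity contains $\Delta N$ fermions and decays as $\ln x/x^4$. Its non-oscillating tail is determined by $\Delta N$, $m^*$ and $\po$.

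Using (\ref{eq:main}) at strong coupling requires the further assumption, not proved here, that the law survives summation of the series on the polaronic branch. Under that assumption it has no free parameter apart from $B$. For $M=m$ at a broad unitary resonance, $\Delta N=-E/\EF\simeq0.616$ and $m^*/m\simeq1.20$ \cite{CG}. The non-oscillating part of $(\kf x)^4(G-1)$ is then about $1.5\ln\kf x-0.8$, a prediction that could be tested by Monte Carlo calculations or by single-atom imaging.

\section{Appendix}

\paragraph{Lines and vertices.}
In (\ref{eq:A}), ${\rm Im}\sqrt{1+2i\omega}\ge C^{-1}\min(\omega,\sqrt\omega)$. We bound the integral directly for $|\tau|\le r$, and integrate by parts in $\omega$ for $|\tau|>r$. For $r\ge1$ this gives $A=(r+i\tau)^{-1}+O[(r+|\tau|)^{-2}]$, and each derivative gains a factor $(r+|\tau|)^{-1}$. Using (\ref{eq:F}) for $r\le1$, we get
\begin{equation}
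|\cF(\rr,\tau)|\le\frac{C}{(1+r)(1+r+|\tau|)}+C\,p^m_\tau(\rr)\,\theta(\tau)\theta(1-\tau).
\label{eq:Fbound}
\end{equation}

In expansion (ii), $1/\tilde U$ has a completely monotone derivative, and it is positive for $z\ge-2\EF$ if $t_0$ is small. So $U$ is a positive measure, $Ue^{\EF t}$ decays exponentially, and $U([0,\lambda])\le e\,\tilde U(1/\lambda)\le C\lambda^{1/2}$.

In expansion (i), $\tilde U$ is expanded in $\Lambda^2$ at fixed $E_c=-\Lambda^2/g$, and $s^2<\mu/m$ means $E_c>\EF$. Each coefficient of $U$ is $e^{-E_ct}$ convolved with functions bounded by $C(1+t^{-1/2})e^{-E_ct}$. The same two bounds follow for $|U|$.

\paragraph{Skeleton diagrams.}
We prove (\ref{eq:tails}) and (\ref{eq:D}) by induction on the order, using power counting in sectors \cite{Hepp}. Absorb into $\cD$ all self-energy insertions that do not contain the cut line. A diagram becomes a chain of vertices separated by \emph{gaps}. Each gap carries $\cD$ at a lower order, so that (\ref{eq:D}) gives
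\begin{equation}
\int_0^L\!dt\!\int\!d^3r\,|\cD|\le CL,\qquad
\sup_{\rr'}\int_0^L\!dt\!\int\!d^3r\,\frac{|\cD(\rr,t)|}{(1+|\rr-\rr'|)^2}\lesssim1 .
\label{eq:gap}
\end{equation}
Counting the cut line, at least two fermion lines cross each gap. At least two leave each proper group of consecutive vertices, unless the group contains both ends of the cut line. A sector is defined by sorting each duration into a dyadic interval.

\paragraph{Short times.}
A forward line of duration $t<1$ costs an extra factor $t^{-3/2}$. A rung costs only $t^{-1/2}$ after the subtraction, because Dyson's equation gives $\int d^3r\,|\cD-e^{Et}p_t^M|\le Ct$. A marked rung is not subtracted, but gains the same factor $t$ from the time of the marker.

At a scale $\lambda<1$, consider a maximal run of consecutive gaps and vertices shorter than $\lambda$. If it has $k\ge1$ gaps, it has at least $k-1$ vertices. It contains at most $k$ forward lines, one ending after each gap, and the line ending after the first gap can only be a rung. Its degree in $\lambda$ is thus at least
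\[
k+\tfrac12(k-1)-\tfrac32(k-1)-\tfrac12=\tfrac12 .
\]
A lone vertex also has degree $1/2$. The sums over short durations therefore converge.

The heat kernels in the two factors of $K$ are harmless. At fixed large $x$, they combine with the Gaussians of the world line into a factor $e^{-x^2/C|\tau_j|}$. After integration over $\xx$, they either disappear or merge into one short line of the kind just counted.

\paragraph{Long times.}
Let $L_i\ge1$ be the scales of the gaps. Long vertices are exponentially suppressed, so we may take $\max_iL_i$ comparable to $L$. A gap weighs $L_i$. By (\ref{eq:Fbound}), a line weighs the inverse of the largest scale it crosses. The weight of a sector is thus at most
\[
C\prod_{\lambda=2,4,\dots,L}2^{\,n(\lambda)-I(\lambda)} .
\]
Here $n(\lambda)$ is the number of gaps with $L_i\ge\lambda$, and $I(\lambda)$ is the number of uncut lines that cross at least one of them.

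These gaps divide the vertices into $n+1$ groups. For $\Sigma$, two or more lines leave each group, so $I\ge n+1$. For $\Gamma$ one has $I\ge n$, whether the cut line joins two groups or lies inside one. The sector weights are at most $C/L$ and $C$, respectively.

We have not yet used the factors $1/(1+r)$ in (\ref{eq:Fbound}). Two of them contain the displacement across the longest gap, if $1/(1+w)$ is counted as the factor of the cut line. By the Cauchy--Schwarz inequality and the second bound in (\ref{eq:gap}), the weight $L$ of that gap is then replaced by one that is $\lesssim1$. The number of sectors is a power of $\ln L$. This proves (\ref{eq:tails}).

\paragraph{The dressed line.}
Define
\[
\kappa=Z\,[(\partial_t-\nabla^2/2M-E)\,h-\Sigma*h].
\]
Dyson's equation reads $\cD*\kappa=Zh$. For large $t$, expand $h(\rr-\RR,t-\ell)$ in $\Sigma*h$ for $\ell<t/2$. Odd powers of $\RR$ vanish by isotropy. By (\ref{eq:EZm}), the leading terms combine into $(\partial_t-\nabla^2/2m^*)h=0$.

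The Taylor remainder has spatial $L^1$ norm $O[(\ell^2+R^4)/t^2]$. By (\ref{eq:tails}) it contributes $\lesssim t^{-2}$, and so do the terms with $\ell>t/2$. Hence $\kappa$ is a finite measure, whose weight at durations $\sim L$ (its \emph{tail}) is $\lesssim1/L$. Its total weight is
\[
\lim_{z\to0^+}\frac Zz\Big[z-E-\int e^{-z\ell}d\Sigma\Big]=1 .
\]
At order zero, $\kappa$ is the Dirac measure. Its convolution inverse $\nu$ is therefore a finite sum of convolution products at each order, and has the same properties. This proves (\ref{eq:D}) and closes the induction.

\paragraph{The marker.}
A marked diagram is a skeleton in which one gap carries $Z^2h*(\nu*\Upsilon*\nu)*h$. Suppose that $\Upsilon$ is a finite measure at lower orders. Restricted to $t_*\le T$, the marked gap then obeys (\ref{eq:gap}) with an extra factor $T$. Taking $T\sim L$ in $\Sigma$ shows that $\Upsilon$ has a tail $\lesssim1/L$, which closes this second induction. The same argument in $\Gamma$ gives (\ref{eq:Wbound}) for $\Gamma^\bullet$. For the reducible terms, (\ref{eq:Wbound}) follows from the tails of $\Upsilon$, $\nu$ and $\Gamma$.

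\paragraph{The marker $\hat O$.}
If the marker is the identity operator, the total weight of $\Upsilon$ is $1+\int\ell\,d\Sigma=1/Z$. Hence $\int d\Upsilon^O=0$.

Consider a marked gap of duration $\sim L$. The configurations where $\nu*\Upsilon^O*\nu$ lasts longer than $L^{1/2}$, or where the marker is within $2L^{1/2}$ of an end, have relative weight $\lesssim L^{-1/2}$. In the others, shrinking $\nu*\Upsilon^O*\nu$ to a point changes the Gaussian $h*h$ by a relative amount $\lesssim L^{-1/4}$. What remains is multiplied by the total weight of this truncated measure, which is $\lesssim L^{-1/2}$.

The marked gap thus obeys (\ref{eq:gap}) with an extra factor $L^{3/4}$ in place of $L$. A marker on a vertex or on a subtraction term costs no power of $L$. It follows that $\Upsilon^O$ has a tail $\lesssim L^{-5/4}$, and that the irreducible term $\Gamma^O/(1+w)$ has a tail $\lesssim L^{-1/4}$.

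In a reducible term, a marker at a time $t$ from the block $\Gamma$ has the weight
\[
f(t)=\int d\Upsilon^O\,[Z(t-\ell')-Z(t)],\qquad Z(t)=Z\,\nu(\ell\le t).
\]
Here $\ell'$ is the part of the duration of $\Upsilon^O$ on the side of $\Gamma$, and the subtracted term integrates to zero. The tails of $\nu$ and $\Upsilon^O$ give $\int_{t\sim L}|f|\,dt\lesssim L^{-1/4}$. So $W^O/(1+w)$ has a tail $\lesssim L^{-1/4}$ in its total time extent. Moreover $\int_0^\infty f\,dt=-Z\int\ell'\,d\Upsilon^O$. Adding both time orderings and using (\ref{eq:id0}),
\[
\cN\int dW^Oj_0=Z\Big[\cN\int d\Gamma^Oj_0-E'\int\ell\,d\Upsilon^O\Big].
\]
Differentiating $\int d\Upsilon^O=0$ with respect to $\EF$, as for (\ref{eq:id0}), shows that the bracket equals $-\po'/Z$. This is (\ref{eq:id2}).

\paragraph{Remainders.}
We finally bound the terms neglected in (\ref{eq:GW}).

\emph{(a) Long blocks.} The angular average of $(1+d_j)^{-2}$ is $\lesssim x^{-2}$ for any $\rr_j$. The bound on displacements gives $x\lesssim1+d_j+|\tau_j|$ and $1+w\lesssim(1+\max_j|\tau_j|)^{1/2}$. So the angular average of $(1+w)|K|$ is $\lesssim x^{-2}(x+t_*)^{-3/2}$. By (\ref{eq:Wbound}), the blocks with $\ell\sim L$ contribute $\lesssim x^{-5/2}/L$. We discard $\ell>x^{7/4}$, at a cost $\lesssim x^{-17/4}$. From now on $c,w\lesssim x^{7/8}$.

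\emph{(b) Near zone.} In $h_t*K$, the points $\xx'$ with $x'<2x^{9/10}$ contribute at most
\[
Cx^{9/10}\int dt\,t^{-7/2}e^{-x^2/Ct}\le Cx^{-41/10}.
\]
The same holds for $\phi_t$. We remove this zone by a smooth radial cutoff, so that (\ref{eq:Phi}) applies wherever it is needed. One integration by parts over $\nn\cdot\hat\ww$ in (\ref{eq:Phi}) gives
\begin{equation}
|\partial^k\Phi|\le\frac{C_k}{(1+w)\,x^{2+k}\,(x+|\tau_1|)(x+|\tau_2|)},
\label{eq:Phibound}
\end{equation}
where $\partial$ is any derivative with respect to $x$, $\cc$ or $\tau_j$.

\emph{(c) Recoil term.} For $t<x^{2-\eta}$, a second-order Taylor expansion bounds $(1+w)|h_t*\Phi-\Phi|$ by $Ct\,x^{-4}(x+t)^{-2}$. For larger $t$ it is bounded by $Cx^{-2}t^{-2}$. The integral over $t$ is $\lesssim x^{-4}$, so blocks with $\ell>x^{1/5}$ contribute $\lesssim x^{-21/5}$. For the other blocks, $\Phi-\cN^2j_0\phi_t/2$ obeys (\ref{eq:Phibound}) outside the near zone, with an extra factor $\lesssim(1+\ell)/x^{9/10}$. The variances of $h_t$ and $p^{m^*}_t$ differ by a bounded amount, which costs $O(x^{-5})$.

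\emph{(d) Backflow term.} By (\ref{eq:Phibound}), $(1+w)|\Phi-\Phi_0|\le Cc\,x^{-3}(x+t_*)^{-2}$. The irreducible term has $t_*\le\ell$, and contributes $\lesssim x^{7/8-5}$. Since $c\lesssim(1+\ell)^{1/2}$, reducible blocks with $\ell>x^{1/5}$ contribute $\lesssim x^{-41/10}$. For the others, the expansion used in the text has a relative error $\lesssim(1+\ell)/x$.

\emph{(e) Closed-channel term.} Set $\Phi_0=0$ for $w>x/10$. Then $\Phi_0$ obeys the bound in (a), so the long blocks can be restored before the exact cancellation is used. The tail of $W^O$ bounds the remaining error by $\lesssim x^{-17/4}$.

\emph{(f) Oscillating term.} With the rest of the diagram held fixed, the marker has a Gaussian spread of variance at least $t_*/C$. In the irreducible term this is seen by fixing the sum of the two Gaussian displacements. Outside the near zone, $|\nabla(d_1+d_2)|\ge1$, and the amplitude of $K_{\rm osc}$ varies on scales of at least $x^{9/10}$. Repeated integration by parts then makes the contribution of $t_*>x^\eta$ smaller than any power of $1/x$.

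For $t_*\le x^\eta$, the blocks with $\ell\sim L$ have absolute weight $\lesssim x^\eta L^{-1/2}$, and $|K_{\rm osc}|\le Cx^{-4}$. Those with $\ell>x^{1/5}$ contribute $\lesssim x^{\eta-41/10}$. For the others, the form used in the text has a relative error $\lesssim x^{-4/5}$. The same argument, applied to the plane waves that make up $j_0(2c)$, shows that (\ref{eq:B}) converges with the same accuracy.

Together, (a)--(f) give the remainder in (\ref{eq:main}).

\emph{(g) Sum rule.} By (\ref{eq:Fbound}) and the Cauchy--Schwarz inequality, $\int d^3x\,|K|\le C(1+|\tau_1|)^{-1/2}(1+|\tau_2|)^{-1/2}$, apart from the short lines treated above. Hence $(1+w)\int d^3x\,|K|\lesssim(1+t_*)^{-1/2}$. In the irreducible term $t_*\le\ell$, so the blocks with $\ell\sim L$ contribute $\lesssim L^{-1/2}$. This is the absolute integrability used for (\ref{eq:sum}).

\begin{thebibliography}{99}
\bibitem{Chevy} F. Chevy, Phys. Rev. A \textbf{74}, 063628 (2006).
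\bibitem{Lobo} C. Lobo, A. Recati, S. Giorgini and S. Stringari, Phys. Rev. Lett. \textbf{97}, 200403 (2006).
\bibitem{CG} R. Combescot and S. Giraud, Phys. Rev. Lett. \textbf{101}, 050404 (2008).
\bibitem{PS} N. Prokof'ev and B. Svistunov, Phys. Rev. B \textbf{77}, 020408(R) and 125101 (2008).
\bibitem{Bishop} R. F. Bishop, Ann. Phys. (N.Y.) \textbf{78}, 391 (1973).
\bibitem{TC2} C. Trefzger and Y. Castin, arXiv:1307.6326 and arXiv:1405.6155.
\bibitem{MZB} P. Massignan, M. Zaccanti and G. M. Bruun, Rep. Prog. Phys. \textbf{77}, 034401 (2014).
\bibitem{Friedel} J. Friedel, Philos. Mag. \textbf{43}, 153 (1952); Nuovo Cimento Suppl. \textbf{7}, 287 (1958).
\bibitem{Maslov} M. Maslov, M. Lemeshko and A. G. Volosniev, Phys. Rev. Research \textbf{4}, 013160 (2022).
\bibitem{Pessoa} R. Pessoa, S. A. Vitiello and L. A. Pe\~na Ardila, Phys. Rev. Lett. \textbf{133}, 233002 (2024); arXiv:2610.37654.
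\bibitem{TC} C. Trefzger and Y. Castin, EPL \textbf{101}, 30006 (2013); arXiv:1210.8179.
\bibitem{MPS} P. Massignan, C. J. Pethick and H. Smith, Phys. Rev. A \textbf{71}, 023606 (2005).
\bibitem{MB} P. Massignan and G. M. Bruun, Eur. Phys. J. D \textbf{65}, 83 (2011).
\bibitem{RK} A. Rosch and T. Kopp, Phys. Rev. Lett. \textbf{75}, 1988 (1995).
\bibitem{BBP} For related arguments in helium mixtures, see J. Bardeen, G. Baym and D. Pines, Phys. Rev. \textbf{156}, 207 (1967).
\bibitem{Hepp} K. Hepp, Commun. Math. Phys. \textbf{2}, 301 (1966).
\end{thebibliography}

\end{document}
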